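\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\ff}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\en}{\mathcal E}
\newcommand{\hh}{\mathcal H}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Expansion of Andrews--Curtis graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $k\geq 3$, the random walk on every component of every Andrews--Curtis graph $\Delta_k(G,N)$ of a finite group has spectral gap at least $10^{-5}/k$. If conjugation is restricted to a generating set of $G$, the components need not be expanders, and we show that for large $k$ the only obstruction is a Cayley graph of an abelian group. This proves a conjecture and answers a question of Borovik, Khukhro and Myasnikov.
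\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a normal subgroup of a finite group $G$. The \emph{Andrews--Curtis graph} $\Delta_k(G,N)$ has as its vertices the $k$-tuples which generate $N$ as a normal subgroup of $G$. Two tuples are adjacent if they differ by a Nielsen move, by inverting one entry, or by conjugating one entry. These graphs originate in the Andrews--Curtis conjecture~\cite{AC}. Borovik, Khukhro and Myasnikov~\cite{BKM} proposed them as a tool for sampling from a normal subgroup when only normal generators are known. Their components were studied in~\cite{BLM}. Here we ask how well each component is connected.

For product replacement graphs, where only Nielsen moves are allowed, expansion follows from property $(T)$ of $\Aut(F_k)$~\cite{LP}, which is now known for $k\geq4$~\cite{KNO,KKN,Nit}. However, an Andrews--Curtis component may be a union of many Nielsen classes, and these results say nothing about passing between them. The \emph{AC-replacement algorithm} runs a random walk on $\Delta_k(G,N)$ and returns an entry of the final tuple. The following two problems were posed in 2001.

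\begin{conj}[{\cite[\S4.1]{BKM}}]\label{conj}
At least for some $k$, the AC-replacement algorithm is a good source of random elements of $N$.
\end{conj}

We read ``good'' as nearly uniform after polylogarithmically many steps. If only conjugation by a generating set $S$ of $G$ is allowed, we obtain the \emph{restricted} graph $\Delta_k(G,N,S)$, whose degree is bounded in terms of $k$ and $|S|$.

\begin{question}[{\cite[Question 16]{BKM}}]\label{ques}
Do the components of the restricted graphs form a family of expanders?
\end{question}

The same paper describes a variant of the algorithm which returns a cumulative product. Leedham-Green and O'Brien showed that it converges, and finding an explicit rate is called ``a formidable problem'' in~\cite[\S4.1]{BKM}. We settle all three problems, by means of two theorems. The walk in both theorems gives equal weight to the three types of move, and $\gamma$ denotes its spectral gap.

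\begin{thm}\label{thm:main}
Let $N$ be a normal subgroup of a finite group $G$, and let $k\geq3$. Then every component $X$ of $\Delta_k(G,N)$ has $\gamma(X)\geq 10^{-5}/k$.
\end{thm}

The order $1/k$ is best possible. For the restricted graphs there is an obstruction of the nature of a determinant. Each component $X$ maps onto a quotient $D_X$ of the abelian group $(G/N)^{\mathrm{ab}}\times\zz/2$, and the walk on $X$ projects to a walk on a Cayley graph of $D_X$.

\begin{thm}\label{thm:restricted}
There are absolute constants $k_0$ and $c>0$ with the following property. For every finite group $G=\langle S\rangle$, every normal subgroup $N$, and every $k\geq k_0$, each component $X$ of $\Delta_k(G,N,S)$ satisfies
$$\min\Big\{\gamma(D_X),\ \frac{c}{k|S|}\Big\}\leq\gamma(X)\leq\gamma(D_X).$$
\end{thm}

We deduce that both algorithms converge in $O(k^2\log|N|)$ steps. The cumulative product works for every $k\geq3$, and the plain algorithm works with $k=2d+O(\log\log|N|)$ when $d$ normal generators are given. The answer to Question~\ref{ques} is negative for every $k\geq2$. For $k\geq k_0$ it becomes positive when $N=G$, however badly $\Cay(G,S)$ expands.

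The closest earlier results concern abelian $N$, where the moves are elementary matrices. Kassabov~\cite{K1} obtained a gap of order $1/k$ for abelian $G$. The theorem of Ershov and Jaikin-Zapirain~\cite{EJ} controls the elementary matrices over $\zz[G]$, with constants depending on $|S|$. We know of no earlier bound of this kind for general $N$.

Our arguments resemble the method of Malyshev~\cite{Mal}, who proved non-amenability of infinite product replacement graphs by filling them with uniformly non-amenable pieces. His pieces come either from freezing all but two entries, or from letting the group act on all entries at once, at a cost of boundedly many Nielsen moves. A finite graph is never non-amenable. But after a Fourier transform in one entry, we still find uniformly non-amenable pieces, similar to those of the first construction, exactly where conjugacy classes fail to expand. This leads to Theorem~\ref{thm:main}. Like the second construction, the proof of Theorem~\ref{thm:restricted} acts on many entries at once. The proofs use neither property $(T)$ nor the classification of finite simple groups.

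\smallskip

Section~\ref{sec:def} fixes notation. Sections~\ref{sec:main} and~\ref{sec:restricted} derive the two theorems from lemmas, whose proofs are postponed to Section~\ref{sec:proofs}. Section~\ref{sec:examples} contains the counterexample and the analysis of the algorithms. Section~\ref{sec:remarks} records the sources of our methods and the cases left open.

\section{Definitions}\label{sec:def}

We write $x^g=g^{-1}xg$, and $\ncl y$ for the normal closure of $y$ in $G$. Implied constants are absolute. Subscripts of $\E$ are chosen uniformly, with $g\in G$ and with $i,j$ distinct positions. A \emph{move} is a permutation of $N^k$ which changes one entry in one of the following ways:
\begin{enumerate}[label=(M\arabic*)]
\item $x_i\mapsto x_ix_j^{\pm1}$ or $x_i\mapsto x_j^{\pm1}x_i$, where $j\neq i$ (a \emph{Nielsen move}),
\item $x_i\mapsto x_i^{-1}$,
\item $x_i\mapsto x_i^g$, which we denote by $c_i^g$.
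\end{enumerate}
In $\Delta_k(G,N)$ we allow all $g\in G$, and in $\Delta_k(G,N,S)$ only $g=s^{\pm1}$ with $s\in S\neq\emptyset$. The two graphs have the same components. A \emph{random move} $m$ is obtained by choosing each type with probability $1/3$, and then choosing its parameters uniformly.\footnote{Some such weighting is necessary. There are $k|G|$ moves of type (M3), so an unweighted walk would almost never change the conjugacy classes of the entries.} The \emph{lazy} walk skips each step with probability $1/2$.

For $f\in\ell^2(N^k)$ and a permutation $\pi$ of $N^k$, put $d_f(\pi)=\|f\circ\pi-f\|$. Then
\begin{equation}\label{eq:triangle}
d_f(\pi^{-1})=d_f(\pi),\qquad d_f(\pi\pi')\leq d_f(\pi)+d_f(\pi').
\end{equation}
The \emph{spectral gap} $\gamma(X)$ of a component $X$ is the largest number such that
$$\tfrac12\,\E\, d_f(m)^2\geq\gamma(X)\|f\|^2$$
for all $f$ supported on $X$ with sum zero. A walk on one point has infinite gap.

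Let $\tau_{ij}^g$ be the permutation $x_i\mapsto x_ix_j^g$, and put $\en_{ij}(f)=\E_g\,d_f(\tau_{ij}^g)^2$. The orbits of the group generated by all $\tau_{ij}^g$ are the \emph{elementary classes}. Let $\Pi$ be the orthogonal projection which averages a function over each elementary class. Let $Q_{ij}$ be the orthogonal projection which averages the $i$-th entry over the coset $x_i\ncl{x_j}$. The range of $\Pi$ is the intersection of the ranges of the $Q_{ij}$.

The group $G$ permutes the irreducible unitary representations $\rho$ of $N$. A \emph{$G$-character} $\chi$ is the average of $\tr\rho/\dim\rho$ over one orbit. For $z\in N$, the element $\E_g\,z^g$ is central in the group algebra of $N$, so it acts as the scalar $\chi(z)$ in each $\rho$ of the orbit. In particular,
\begin{equation}\label{eq:mult}
\E_g\,\chi(yz^g)=\chi(y)\chi(z).
\end{equation}
Put $\ell_\chi(y)=(1-\re\chi(y))^{1/2}$. Up to a constant factor, this is the Hilbert--Schmidt norm of $\bigoplus_\rho(\rho(y)-1)$. Hence $\ell_\chi$ is subadditive, and invariant under inversion and conjugation by $G$. Its zero set $K_\chi=\bigcap_\rho\ker\rho$ is normal in $G$.

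Let $R_i(y)f(x)=f(x_1,\dots,x_iy,\dots,x_k)$. This is a unitary representation of $N$. Grouping its isotypic components by orbits gives $\ell^2(N^k)=\bigoplus_\chi\hh_{i,\chi}$. Every operator which involves only the entries other than $x_i$ preserves this decomposition. For $f\in\hh_{i,\chi}$ and $j\neq i$, we have
\begin{equation}\label{eq:fourier}
\E_g\,f(\tau_{ij}^gx)=\chi(x_j)f(x),\qquad Q_{ij}f(x)=\mathbf 1[x_j\in K_\chi]\,f(x).
\end{equation}
The second formula holds because the vectors of $\rho$ fixed by $\ncl{x_j}$ form a subrepresentation, and $\ncl{x_j}\leq\ker\rho$ if and only if $x_j\in K_\chi$.

\section{Unrestricted conjugation}\label{sec:main}

If every entry except $x_i$ is frozen, the maps $\tau_{ij}^g$ trace out copies of the Cayley graph of $\ncl{x_j}$ with respect to the conjugacy class of $x_j$. These need not expand, as the transpositions in a symmetric group show. By~\eqref{eq:fourier}, the failure occurs when $\ell_\chi(x_j)$ is small but not zero. We show that the walk leaves this region at a uniform rate.

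\subsection{Lemmas}

Fix $\chi$. For a pair $u=(y,z)\in N^2$, put $\sigma(u)=\ell_\chi(y)^2+\ell_\chi(z)^2$. Let $u'$ be one of the four pairs
$$\big(y(z^{\pm1})^g,\ z\big),\qquad\big(y,\ z(y^{\pm1})^g\big),$$
chosen uniformly, with $g$ uniform in $G$. This is a symmetric random walk on $N^2$.

\begin{lemma}\label{lem:pairs}
For every real function $F$ on $N^2$,
$$\sum_{\sigma(u)>0}F(u)^2\leq\frac92\sum_u\sigma(u)F(u)^2+81\sum_u\E\big(F(u')-F(u)\big)^2.$$
\end{lemma}

Taking $F$ to be an indicator function, we see that the walk leaves any set of pairs with $0<\sigma\leq1/9$ with average probability at least $1/324$. So these pairs form a uniformly non-amenable piece, which plays the part of $\Gamma_2(\zz)$ in~\cite{Mal}. Summing over the pieces gives the next lemma.

\begin{lemma}\label{lem:relative}
For distinct positions $i,j,l$ and every $f\in\ell^2(N^k)$,
$$\|f-Q_{ij}f\|^2\leq3\big(\en_{ij}(f)+\en_{il}(f)\big)+41\big(\en_{jl}(f)+\en_{lj}(f)\big).$$
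\end{lemma}

The third lemma passes from the projections $Q_{ij}$ to their intersection.

\begin{lemma}\label{lem:global}
If $k\geq3$, then $\|f-\Pi f\|^2\leq24k\,\E_{i,j}\|f-Q_{ij}f\|^2$ for every $f\in\ell^2(N^k)$.
\end{lemma}

The last lemma is a version of Whitehead's lemma on elementary matrices.

\begin{lemma}\label{lem:det}
Let $k\geq2$. Every move permutes the elementary classes in $\Delta_k(G,N)$, and Nielsen moves fix each class. The permutations induced by \textup{(M3)} and \textup{(M2)} do not depend on $i$, and they define an action of $(G/N)^{\mathrm{ab}}\times\zz/2$.
\end{lemma}

We define $D_X$ to be the set of elementary classes in a component $X$. The action on $D_X$ is transitive, so $D_X$ is identified with a quotient of $(G/N)^{\mathrm{ab}}\times\zz/2$ once a base point is chosen. By Lemma~\ref{lem:det}, $\Pi$ commutes with all moves. Hence, for both the unrestricted and the restricted walk,
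\begin{equation}\label{eq:split}
\gamma(X)=\min\{\gamma(D_X),\gamma^\perp(X)\},
\end{equation}
where $\gamma^\perp(X)$ is defined like $\gamma(X)$, using only functions with $\Pi f=0$.

\subsection{Proof of Theorem~\ref{thm:main}}

A nontrivial character $\psi$ of $D_X$ is an eigenfunction of the projected walk, with eigenvalue $\frac13(1+\psi(\iota)+\E_g\psi(g))$, where $\iota$ generates $\zz/2$. Either $\psi(\iota)=-1$ or $\E_g\psi(g)=0$, so $\gamma(D_X)\geq1/3$.

Now suppose $\Pi f=0$. Averaging Lemma~\ref{lem:relative} over $i,j,l$ and applying Lemma~\ref{lem:global}, we get
$$\|f\|^2\leq24\cdot88\,k\;\E_{i,j}\,\en_{ij}(f).$$
The permutation $\tau_{ij}^g$ is a conjugate of $\tau_{ij}^1$ by $c_j^g$. By~\eqref{eq:triangle} and Cauchy--Schwarz,
$$d_f(\tau_{ij}^g)^2\leq\big(d_f(\tau_{ij}^1)+2d_f(c_j^g)\big)^2\leq6\big(\tfrac12d_f(\tau_{ij}^1)^2+d_f(c_j^g)^2\big).$$
Half of the Nielsen moves have the form $(\tau_{ij}^1)^{\pm1}$. Therefore $\E_{i,j}\en_{ij}(f)\leq18\,\E\,d_f(m)^2$. Since $24\cdot88\cdot36<10^5$, we have $\gamma^\perp(X)\geq10^{-5}/k$, and~\eqref{eq:split} completes the proof.
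\qed

\section{Restricted conjugation}\label{sec:restricted}

Without uniform conjugators, the walk no longer averages over conjugacy classes, and characters do not describe it. We need a substitute for Lemma~\ref{lem:relative}, and we obtain one by using many entries together.

\subsection{Lemmas}

In this subsection $f\in\ell^2(N^r)$, and $U\subseteq\{1,\dots,r\}$ is a set of positions containing $1$. We call $f$ \emph{symmetric in $U$} if it is invariant under permutations of these positions. For $g\in N$, put
$$a_i(g)=\tfrac14\big(2-R_i(g)-R_i(g)^{-1}\big),$$
so that $0\leq a_i(g)\leq1$ and $\|f-R_i(g)f\|^2=4\ip{a_i(g)f}f$. For $H\leq N$, let $P_H^i$ be the projection onto the $R_i(H)$-invariant functions, and let $P_H^U=\prod_{i\in U}P_H^i$.

For a nonempty set $I$ of positions with least element $i_0$, let $\theta_I$ replace $x_i$ by $x_ix_{i_0}^{-1}$ for all $i\in I\setminus\{i_0\}$. If we apply $\theta_I$, multiply $x_{i_0}$ on the right by $g$, and undo $\theta_I$, then every entry in $I$ has been multiplied by $g$. So acting on many entries costs only boundedly many Nielsen moves more than acting on one, whatever $g$ is. Put
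$$\delta_U(f)^2=\sum_{\emptyset\neq I\subseteq U}d_f(\theta_I)^2.$$

\begin{lemma}\label{lem:copy}
If $f$ is symmetric in $U$, then for every $g\in N$,
$$\Big\langle\Big(1-\prod_{i\in U}\big(1-a_i(g)\big)\Big)f,\,f\Big\rangle\leq8\ip{a_1(g)f}f+8\,\delta_U(f)^2.$$
\end{lemma}

We use this to adjoin one element to a subgroup, with a loss which does not depend on the subgroup or on $|U|$.

\begin{lemma}\label{lem:step}
There are absolute constants $r_0$ and $C_0$ with the following property. Let $H\leq N$, $y\in N$ and $H^+=\langle H,y\rangle$. If $|U|\geq r_0$ and $f$ is symmetric in $U$, then
$$\|f-P_{H^+}^Uf\|^2\leq C_0\big(\|f-P_H^1f\|^2+\|f-R_1(y)f\|^2+\delta_U(f)^2\big).$$
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:restricted}}

Fix an integer $n\geq\max\{r_0,36C_0\}$, and put $r=2n$ and $k_0=r+1$. Let $U=\{1,\dots,n\}$ and $V=\{n+1,\dots,r\}$. Fix $y\in N$, and first let $f\in\ell^2(N^r)$ be symmetric in all positions.

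List the conjugacy class of $y$ as $y=y_1,\dots,y_T$, so that for each $t>1$ we have $y_t=y_{t'}^{s_t}$ with $t'<t$ and $s_t\in S$. Let $H_0=1$ and $H_t=\langle y_1,\dots,y_t\rangle$, so $H_T=\ncl y$. The projections $P_{H_t}^i$ all commute, since they are nested for each $i$. On a joint eigenspace, let $J_i$ be the least $t$ with $P_{H_t}^i=0$, or $\infty$ if there is none. Put $J_I=\min_{i\in I}J_i$. Let $\mu$ give each joint eigenspace the squared norm of the corresponding component of $f$. This measure is invariant under permutations of the positions. Put
$$p=\mu(J_{U\cup V}<\infty)\geq\|f-P_{\ncl y}^1f\|^2.$$

Let $f_t$ be the component of $f$ on which $J_V=t$. Operators on the entries in $U$ preserve this orthogonal decomposition. In particular, each $f_t$ is symmetric in $U$, and $\sum_td_{f_t}(\pi)^2=d_f(\pi)^2$ whenever $\pi$ involves only these entries. Apply Lemma~\ref{lem:step} to $f_t$, with subgroup $H_{t-1}$ and element $y_t$. For $t=\infty$, we read $H_{t-1}=H_t=H_T$ and $y_t=1$. We now sum over $t$. By the symmetry of $\mu$,
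\begin{align*}
\sum_t\|f_t-P_{H_t}^Uf_t\|^2&=\mu(J_U\leq J_V,\ J_U<\infty)\geq\frac p2,\\
\sum_t\|f_t-P_{H_{t-1}}^1f_t\|^2&=\mu(J_1<J_V)\leq\frac p{n+1}.
\end{align*}
For $1<t\leq T$, multiplication of $x_1$ by $y_t$ is conjugate, by $c_1^{s_t}$, to multiplication by $y_{t'}\in H_{t-1}$. Thus~\eqref{eq:triangle} gives
$$\|f_t-R_1(y_t)f_t\|\leq2\|f_t-P_{H_{t-1}}^1f_t\|+2d_{f_t}(c_1^{s_t}).$$
Altogether,
$$\frac p2\leq C_0\Big(\frac{9p}{n+1}+\|f-R_1(y)f\|^2+8\sum_{s\in S}d_f(c_1^s)^2+\delta_U(f)^2\Big).$$
The first term on the right contributes at most $p/4$, and can be moved to the left.

Next let $f\in\ell^2(N^r)$ be arbitrary, and let $\eta^2$ be the sum of $d_f(\pi)^2$ over all moves $\pi$ of types (M1) and (M2). Each $\theta_I$, and each permutation of the $r$ positions, is a product of $O(1)$ such moves. So the symmetrization $\bar f$ of $f$ has $\|f-\bar f\|=O(\eta)$ and $\delta_U(\bar f)=O(\eta)$. Applying the last inequality to $\bar f$, we obtain
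\begin{equation}\label{eq:closure}
\|f-P_{\ncl y}^1f\|^2=O\Big(\|f-R_1(y)f\|^2+|S|\eta^2+\sum_{s\in S}d_f(c_1^s)^2\Big).
\end{equation}

Finally, let $k\geq k_0$ and $f\in\ell^2(N^k)$. Choose distinct positions $i=i_1,i_2,\dots,i_r$ and $j$. Freeze all entries outside $i_1,\dots,i_r$, apply~\eqref{eq:closure} with $y=x_j$, and sum over the frozen values. The left side becomes $\|f-Q_{ij}f\|^2$, and the first term on the right becomes $d_f(\tau_{ij}^1)^2$. Averaging over the choice of positions gives
$$\E_{i,j}\|f-Q_{ij}f\|^2=O\big(|S|\;\E\,d_f(m)^2\big),$$
where $m$ is a random move of the restricted walk. By Lemma~\ref{lem:global}, $\gamma^\perp(X)\geq c/(k|S|)$. The theorem now follows from~\eqref{eq:split}.
\qed

\section{Examples and algorithms}\label{sec:examples}

The order $1/k$ in Theorem~\ref{thm:main} cannot be improved. For $G=N=\zz/2$, the walk leaves the vertex $(1,0,\dots,0)$ with probability $1/(3k)$, so its gap is at most $1/k$. The term $\gamma(D_X)$ in Theorem~\ref{thm:restricted} is needed too.

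\begin{prop}\label{prop:counter}
For every $k\geq2$, there are connected graphs $\Delta_k(G,N,S)$ with $|S|=k+1$ and arbitrarily small spectral gap.
\end{prop}

\begin{proof}
Let $p\geq5$ be prime, $N=\ff_p^k$ and $G=N\rtimes\ff_p^\times$. Let $S$ consist of a basis of $N$ and a primitive root $\zeta$. The vertices are the matrices in $GL_k(\ff_p)$. The moves are the elementary row operations and multiplication of a row by $-1$ or $\zeta^{\pm1}$, so the graph is connected. Let $\psi$ be the character of $\ff_p^\times$ with $\psi(\zeta)=e^{4\pi\mathrm i/(p-1)}$. It is nontrivial, and $\psi(-1)=1$. The function $\psi\circ\det$ has sum zero and modulus one, and each move changes its values by $O(1/p)$. Hence the gap is $O(p^{-2})$.
\end{proof}

This answers Question~\ref{ques} in the negative. On the other hand, the obstruction is absent in the main cases of interest.

\begin{cor}\label{cor:expanders}
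Fix $k\geq k_0$ and a bound on $|S|$. The components $X$ of the graphs $\Delta_k(G,N,S)$ form a family of expanders in each of the following cases:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $N=G$, or more generally $G/N$ is perfect,
\item $(G/N)^{\mathrm{ab}}$ has bounded exponent,
\item $X$ contains a tuple with a trivial entry.
\end{enumerate}
\end{cor}

\begin{proof}
The degrees are bounded, so it suffices to bound $\gamma(D_X)$ from below. In cases (i) and (ii), a nontrivial character of $D_X$ sends $\iota$ or some $s\in S$ to a nontrivial root of unity of bounded order. In case (iii), conjugating or inverting the trivial entry does nothing, so $D_X$ is a point by Lemma~\ref{lem:det}.
\end{proof}

We now prove Conjecture~\ref{conj}. In fact the whole tuple becomes nearly uniform.

\begin{cor}\label{cor:acr}
Let $N\neq1$ be the normal closure of $y_1,\dots,y_d$, let $0<\varepsilon<1$, and let
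$$k\geq2d+\log_2\log_2|N|+\log_2(1/\varepsilon)+1.$$
Start the lazy walk on $\Delta_k(G,N)$ at $(y_1,\dots,y_d,1,\dots,1)$. After $O(k^2\log|N|)$ steps, it is within $\varepsilon$ of the uniform distribution on $N^k$ in total variation. If $k\geq k_0$, the same holds on $\Delta_k(G,N,S)$ after $O(|S|k^2\log|N|)$ steps.
\end{cor}

\begin{proof}
Let $X$ be the component of the starting point, and note that $D_X$ is a point. After $t$ lazy steps, each vertex has probability within $e^{-t\gamma(X)/2}$ of $1/|X|$. Since $|X|\leq|N|^k$ and $\varepsilon\geq2^{-k}$, our theorems bring the walk within $\varepsilon/2$ of uniform on $X$ in the stated time. It remains to show that $|X|\geq(1-\varepsilon/2)|N|^k$.

Using the first $d$ entries, we can give the last $k-d$ entries arbitrary values. If these normally generate $N$, we can then give the first $d$ entries arbitrary values. So if a tuple is not in $X$, its last $k-d$ entries lie in a normal subgroup $K$ of $G$ such that $N/K$ is a chief factor of $G$. By the Jordan--H\"older theorem, there are at most $\log_2|N|$ possibilities for $N/K$ up to $G$-isomorphism. For each such $A$, there are at most $|A|^d$ equivariant homomorphisms $N\to A$, and hence at most $|A|^d$ subgroups $K$. Each contains $k-d$ random elements with probability $|A|^{d-k}$. The proportion of tuples outside $X$ is therefore at most $2^{2d-k}\log_2|N|\leq\varepsilon/2$.
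\end{proof}

The restricted walk needs no random elements of $G$, and its running time does not depend on $|G|$.

The cumulative product algorithm keeps an extra entry $x_0\in N$. In one step, it chooses distinct $i,j\in\{1,\dots,k\}$, and lets $g$ be either $1$ or uniform in $G$, with equal probability. It multiplies $x_i$ by $(x_j^g)^{\pm1}$, with random side and sign, and then replaces $x_0$ by $x_0x_i$.

\begin{cor}\label{cor:cumulative}
Let $k\geq3$, and start the lazy cumulative product algorithm at any vertex of $\Delta_k(G,N)$. After $O(k^2\log|N|+k\log(1/\varepsilon))$ steps, $x_0$ takes each value with probability between $(1-\varepsilon)/|N|$ and $(1+\varepsilon)/|N|$.
\end{cor}

\begin{proof}
Let $Y$ be the elementary class of the starting vertex. Every step $\pi$ permutes $N\times Y\subseteq N^{k+1}$. Let $f$ be supported on this set with sum zero, and put $W=\E\,d_f(\pi)^2$.

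Among the steps are the maps $\pi_{ij}^g=\tau_{0i}^1\circ\tau_{ij}^g$. For distinct $i,j,l\geq1$, the map $\omega=(\pi_{il}^1)^{-1}\pi_{ij}^1$ is $x_i\mapsto x_ix_jx_l^{-1}$, and it commutes with $\tau_{0j}^1$. Consequently,
\begin{align*}
\tau_{ij}^1&=(\pi_{jl}^1)^{-1}\omega\,\pi_{jl}^1,&\tau_{0i}^1&=\pi_{ij}^1(\tau_{ij}^1)^{-1},\\
\tau_{ij}^g&=(\tau_{0i}^1)^{-1}\pi_{ij}^g,&\tau_{0j}^g&=(\tau_{ij}^g)^{-1}\pi_{ij}^g(\tau_{0i}^1)^{-1}.
\end{align*}
By~\eqref{eq:triangle}, the averages of $\en_{ij}(f)$ and $\en_{0j}(f)$ over $i,j\geq1$ are $O(W)$. By Lemma~\ref{lem:relative}, so are the averages of $\|f-Q_{ij}f\|^2$ and $\|f-Q_{0j}f\|^2$.

The projections $Q_{01},\dots,Q_{0k}$ commute, and on $N\times Y$ their product $Q_0$ averages $x_0$ over all of $N$. Hence $\|f-Q_0f\|^2=O(kW)$. Let $\Pi$ act on $x_1,\dots,x_k$. Lemma~\ref{lem:global}, applied for each value of $x_0$, gives $\|f-\Pi f\|^2=O(kW)$. Since $\Pi Q_0f=0$, we conclude that $\|f\|^2=O(kW)$.

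The lazy transition operator $M$ therefore satisfies
$$\|Mf\|^2\leq\E\,\big\|\tfrac12(f+f\circ\pi)\big\|^2=\|f\|^2-\tfrac14W\leq(1-c'/k)\|f\|^2$$
for an absolute $c'>0$. After $t$ steps, each of the at most $|N|^{k+1}$ states has probability within $e^{-c't/2k}$ of uniform, and the claim follows.
\end{proof}

\section{Proofs of Lemmas}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:pairs}}

The walk preserves $\Omega=\{\sigma>0\}=N^2\setminus K_\chi^2$. We show that $h=\log\sigma$ has bounded increments on $\Omega$, and positive drift where $\sigma$ is small.

Let $u=(y,z)\in\Omega$, $\alpha=\ell_\chi(y)^2$ and $\beta=\ell_\chi(z)^2$. Condition on the first entry being changed. By the triangle inequality for $\ell_\chi$, the value $\sigma(u')$ lies between the two numbers
$$\sigma_\pm=(\sqrt\alpha\pm\sqrt\beta)^2+\beta=\alpha+2\beta\pm2\sqrt{\alpha\beta}.$$
The quadratic forms $(v\pm w)^2+w^2$ have eigenvalues $(3\pm\sqrt5)/2$, which lie in $(1/e,e)$. Thus $|\log\sigma_\pm-h(u)|\leq1$, and so $|h(u')-h(u)|\leq1$. Averaging~\eqref{eq:mult} over the sign gives
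$$\E\,\sigma(u')=1-(1-\alpha)(1-\beta)+\beta=\alpha+2\beta-\alpha\beta.$$
If $\alpha\beta>0$, the logarithm lies above its chord on $[\sigma_-,\sigma_+]$. The chord has slope at most $1/(2\sqrt{\alpha\beta})$, and its value at the midpoint $\alpha+2\beta$ is $\frac12\log(\sigma_+\sigma_-)$. Hence
$$\E\,h(u')\geq\tfrac12\log(\alpha^2+4\beta^2)-\tfrac12\sqrt{\alpha\beta}\geq\tfrac12\log(\alpha^2+4\beta^2)-\tfrac14\sigma(u).$$
This also holds if $\alpha\beta=0$, since then $\sigma(u')=\alpha+2\beta$.

If the second entry is changed, $\alpha$ and $\beta$ trade places. With $w=\alpha\beta/(\alpha+\beta)^2\leq1/4$, we have
$$\frac{(\alpha^2+4\beta^2)(4\alpha^2+\beta^2)}{(\alpha+\beta)^4}=4-16w+25w^2\geq\frac{25}{16}.$$
Since $\frac14\log\frac{25}{16}>\frac19$, the unconditional drift satisfies
\begin{equation}\label{eq:drift}
\E\,h(u')-h(u)\geq\tfrac19-\tfrac14\sigma(u).
\end{equation}

Put $A=\sum_\Omega F(u)^2$ and $B=\sum_\Omega\E(F(u')-F(u))^2$. By the symmetry of the walk and Cauchy--Schwarz,
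\begin{align*}
\sum_\Omega F(u)^2\,\E\big(h(u')-h(u)\big)&=\frac12\sum_\Omega\E\,\big(F(u)^2-F(u')^2\big)\big(h(u')-h(u)\big)\\
&\leq\sqrt{AB}\leq\frac A{18}+\frac{9B}2.
\end{align*}
By~\eqref{eq:drift}, the left side is at least $A/9-\frac14\sum\sigma F^2$. Rearranging gives the lemma.
\qed

\subsection{Proof of Lemma~\ref{lem:relative}}

Write $f=\sum f_\chi$ with $f_\chi\in\hh_{i,\chi}$. Let $F_\chi(y,z)$ be the norm of the restriction of $f_\chi$ to the tuples with $x_j=y$ and $x_l=z$. By~\eqref{eq:fourier},
$$\|f-Q_{ij}f\|^2=\sum_\chi\sum_{y\notin K_\chi}\sum_zF_\chi(y,z)^2,\qquad\en_{ij}(f)+\en_{il}(f)=2\sum_\chi\sum_u\sigma(u)F_\chi(u)^2.$$
The maps $\tau_{jl}^g$ and $\tau_{lj}^g$ preserve each $\hh_{i,\chi}$, so the reverse triangle inequality gives
$$\sum_\chi\sum_u\E\big(F_\chi(u')-F_\chi(u)\big)^2\leq\tfrac12\big(\en_{jl}(f)+\en_{lj}(f)\big).$$
Now apply Lemma~\ref{lem:pairs} to each $F_\chi$ and sum.
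\qed

\subsection{Proof of Lemma~\ref{lem:global}}

Put $q_{ij}=1-Q_{ij}$. If $i\neq j'$ and $j\neq i'$, then $q_{ij}$ commutes with $q_{i'j'}$. This is clear when $i\neq i'$. When $i=i'$, averaging over two normal subgroups in either order is averaging over their product. We claim that for distinct $i,j,l$,
\begin{equation}\label{eq:triple}
T_{ijl}:=q_{ij}q_{jl}+q_{jl}q_{ij}+(q_{ij}+q_{jl})q_{il}\geq\tfrac1{12}\,q_{il}.
\end{equation}

Fix $\chi$ and $z\in N$, and consider the functions in $\hh_{i,\chi}$ supported on $x_l=z$. All three projections preserve this space, so it suffices to check~\eqref{eq:triple} there. By~\eqref{eq:fourier}, $Q_{ij}$ is multiplication by $\mathbf 1[x_j\in K_\chi]$, and $Q_{il}$ is the scalar $\mathbf 1[z\in K_\chi]$.

If $z\in K_\chi$, then $Q_{jl}$ moves $x_j$ within a coset of $K_\chi$, so it commutes with $Q_{ij}$. Thus $T_{ijl}=2q_{ij}q_{jl}\geq0=q_{il}$. If $z\notin K_\chi$, then $q_{il}=1$ and $T_{ijl}=(q_{ij}+q_{jl})^2$. At most half of any coset of $\ncl z$ lies in $K_\chi$, so $Q_{jl}Q_{ij}Q_{jl}\leq\frac12$. Any two orthogonal projections satisfy $\|Q+Q'\|\leq1+\|QQ'\|$. Hence $q_{ij}+q_{jl}\geq1-2^{-1/2}$, and~\eqref{eq:triple} follows because $(1-2^{-1/2})^2>1/12$.

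Let $\Lambda=\sum_{i\neq j}q_{ij}$. Expand $\Lambda^2$, and sort the products $q_{ij}q_{i'j'}$ by the size of $\{i,j\}\cap\{i',j'\}$. Those with empty intersection are products of commuting projections. Those with two common positions add up to $\sum_{i<j}(q_{ij}+q_{ji})^2\geq0$. Those with one common position add up to the sum of $T_{ijl}$ over all ordered triples. Therefore $\Lambda^2\geq\frac{k-2}{12}\Lambda$. The kernel of $\Lambda$ is the range of $\Pi$, so $\Lambda\geq\frac{k-2}{12}(1-\Pi)$. The lemma follows, since $12k(k-1)/(k-2)\leq24k$.
\qed

\subsection{Proof of Lemma~\ref{lem:det}}

Write $\sim$ for lying in the same elementary class. This relation is generated by replacing $x_i$ with another element of $x_i\ncl{x_j}=\ncl{x_j}x_i$. Nielsen moves are such replacements. Moves of types (M2) and (M3) carry such replacements to such replacements, so they permute the classes. For any two entries,
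$$(x,y)\sim(xy^g,\,y)\sim\big(xy^g,\,(x^{-1})^{g^{-1}}\big)\sim\big(y^g,\,(x^{-1})^{g^{-1}}\big).$$
For $g=1$ this reads $(x,y)\sim(y,x^{-1})$. Applying it twice gives $(x^{-1},y)\sim(x,y^{-1})$. Comparing it with the general case gives $(x^g,y)\sim(y^g,x^{-1})\sim(x,y^g)$. So the induced permutations do not depend on the position.

Operations at different positions commute, so we obtain an action of $G^{\mathrm{ab}}\times\zz/2$. Conjugating $x_i$ by another entry $x_j$ keeps a tuple in its class. The stabilizer in $G$ of this class therefore contains $[G,G]$ and all entries of the tuple, and so it contains $N$.
\qed

\subsection{Proof of Lemma~\ref{lem:copy}}

Put $R_I=\prod_{i\in I}R_i(g)$. By the observation preceding the lemma, together with~\eqref{eq:triangle} and the symmetry of $f$, every $I\subseteq U$ satisfies
$$\|f-R_If\|^2\leq\big(\|f-R_1(g)f\|+2\delta_U(f)\big)^2\leq8\ip{a_1(g)f}f+8\delta_U(f)^2.$$
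The average of $R_I$ over all $I\subseteq U$ is $Z=\prod_{i\in U}\frac12(1+R_i(g))$. This is a normal operator with $|Z|^2=\prod_{i\in U}(1-a_i(g))$. The average of the left side is $\ip{(2-2\re Z)f}f$, and $2-2\re Z\geq2-2|Z|\geq1-|Z|^2$.
\qed

\subsection{Proof of Lemma~\ref{lem:step}}

We may assume that $H^+\neq1$ and $U=\{1,\dots,|U|\}$. First we average Lemma~\ref{lem:copy} over $g\in H^+$. The average of $a_i(g)$ is $\frac12(1-P_{H^+}^i)$. The operator $1-\prod(1-a_i(g))$ dominates each $a_i(g)$ and commutes with each $P_{H^+}^i$. Looking at the joint eigenspaces of these projections, we see that its average is at least $\frac12(1-P_{H^+}^U)$. Thus
\begin{equation}\label{eq:onepos}
\|f-P_{H^+}^Uf\|^2\leq8\|f-P_{H^+}^1f\|^2+16\,\delta_U(f)^2.
\end{equation}

Let $\xi=hy^\epsilon h'$, where $h,h'\in H$ are uniform, $\epsilon=-1,0,1$ with probabilities $\frac14,\frac12,\frac14$, and all three are independent. Put
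$$L_i=1-\E\,R_i(\xi)=(1-P_H^i)+P_H^i\,a_i(y)\,P_H^i.$$
These operators commute, $0\leq L_i\leq1$, and $\ker L_i$ is the range of $P_{H^+}^i$. Moreover, $\ip{L_1f}f\leq3\|f-P_H^1f\|^2+\|f-R_1(y)f\|^2$. By~\eqref{eq:onepos}, it suffices to prove
\begin{equation}\label{eq:goal}
\|f-P_{H^+}^1f\|^2=O\big(\ip{L_1f}f+\delta_U(f)^2\big).
\end{equation}
We do this in three steps.

\smallskip
\emph{Step 1: a fourth moment.}
Splitting a vector $\phi$ as $P_H^i\phi+(1-P_H^i)\phi$, we see that every value of $\xi$ satisfies
\begin{equation}\label{eq:pointwise}
\|\phi-R_i(\xi)\phi\|^2\leq8\ip{L_i\phi}\phi.
\end{equation}
Let $g_t=\xi_1\cdots\xi_t$ be a product of $t\geq1$ independent copies of $\xi$. Write $b_i(g)=1-R_i(g)$, and define a seminorm by
$$|\phi|_t^2=\E\,\|b_1(g_t)b_2(g_t)\phi\|^2=16\,\E\,\ip{a_1(g_t)a_2(g_t)\phi}\phi.$$
We claim that if $\phi$ lies in the spectral subspace where $L_1,L_2\leq\lambda$, then
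\begin{equation}\label{eq:fourth}
|\phi|_t\leq16\,t\lambda\,\|\phi\|.
\end{equation}
Assume $\|\phi\|=1$. For $0\leq n<t$, with $g=g_n$ and $\xi=\xi_{n+1}$, the increment of $b_1(g_n)b_2(g_n)\phi$ is
$$R_1(g)R_2(g)b_1(\xi)b_2(\xi)\phi+R_1(g)b_1(\xi)b_2(g)\phi+R_2(g)b_2(\xi)b_1(g)\phi.$$
By~\eqref{eq:pointwise}, the first term has norm at most $8\lambda$. For the second, note that $b_2(g)\phi$ still lies in the subspace where $L_1\leq\lambda$, and that
$$\E\,\|b_2(g)\phi\|^2=2\ip{(1-(1-L_2)^n)\phi}\phi\leq2t\lambda.$$
So the second term has mean square at most $4t\lambda^2$. Its conditional mean given $\xi_1,\dots,\xi_n$ is $R_1(g)L_1b_2(g)\phi$, of norm at most $2\lambda$. After subtracting these means, the second terms are martingale differences, and hence orthogonal. Their sum over $n$, means included, therefore has root mean square at most $2t\lambda+2t\lambda$. The third terms are handled in the same way, and~\eqref{eq:fourth} follows.

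\smallskip
\emph{Step 2: one scale.}
Put $\kappa=10^{-6}$, $B_i=\min\{1,tL_i\}$ and $B=B_1+B_2$. Let $E_t$ be the spectral projection on which $tL_1>\kappa^2$ and $tL_2>\kappa^2$. Split an arbitrary $\phi$ into four parts, using the joint spectrum of $L_1$ and $L_2$.

The first part has $t\max\{L_1,L_2\}\leq\kappa$. For $n\geq0$, let $\phi_n$ be its component on which this quantity lies in $(\kappa2^{-n-1},\kappa2^{-n}]$. By~\eqref{eq:fourth} and Cauchy--Schwarz, the squared seminorm of the first part is at most
$$\Big(16\kappa\sum_n2^{-n}\|\phi_n\|\Big)^2\leq512\kappa^2\sum_n2^{-n}\|\phi_n\|^2\leq1024\kappa\sum_n\ip{B\phi_n}{\phi_n}.$$
The second part $\phi'$ has $tL_1\leq\kappa^2$ and $tL_2>\kappa$. Here
$$|\phi'|_t^2\leq4\,\E\,\|b_1(g_t)\phi'\|^2\leq8\kappa^2\|\phi'\|^2\leq8\kappa\ip{B\phi'}{\phi'}.$$
The third part is the same with the indices exchanged. The remainder lies in the range of $E_t$, and has squared seminorm at most $16\|E_t\phi\|^2$. Adding up,
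$$\E\,\ip{a_1(g_t)a_2(g_t)\phi}\phi\leq256\kappa\ip{B\phi}\phi+4\|E_t\phi\|^2.$$

Now suppose $\phi$ is symmetric in $U_0=\{1,\dots,9\}$. We have $1-\prod(1-a_i)\geq\sum a_i-\sum_{i<j}a_ia_j$, so Lemma~\ref{lem:copy} for $U_0$ gives
$$\ip{a_1(g_t)\phi}\phi\leq36\ip{a_1(g_t)a_2(g_t)\phi}\phi+8\,\delta_{U_0}(\phi)^2.$$
Also $\E\,a_1(g_t)=\frac12(1-(1-L_1)^t)\geq\frac14B_1$, and $\ip{B\phi}\phi=2\ip{B_1\phi}\phi$. Since $36\cdot512\kappa<1/8$, we conclude that
\begin{equation}\label{eq:scale}
\ip{B_1\phi}\phi\leq1152\,\|E_t\phi\|^2+64\,\delta_{U_0}(\phi)^2.
\end{equation}

\smallskip
\emph{Step 3: all scales.}
We let other positions choose $t$. Put $\nu=10^4\kappa^{-2}+1$ and $r_0=\nu+7$, so that $U_1=\{1,2\}\cup\{10,\dots,r_0\}$ has $\nu$ elements. Let $\lambda_0$ be the least positive eigenvalue of $L_1$, and put
$$L_*=\max\{\lambda_0,L_{10},\dots,L_{r_0}\}.$$
Write $f=\sum f_\lambda$, where $L_*f_\lambda=\lambda f_\lambda$. Each $f_\lambda$ is symmetric in $U_0$, and $\sum\delta_{U_0}(f_\lambda)^2=\delta_{U_0}(f)^2\leq\delta_U(f)^2$. Let $\mu$ be the joint spectral measure of the $L_i$ at $f$.

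For $\lambda\leq\kappa^2$, apply~\eqref{eq:scale} to $f_\lambda$ with $t=\lfloor\kappa^2/\lambda\rfloor$. Then $B_1\geq\kappa^2/2$ wherever $L_1\geq\lambda$, while $L_1,L_2>\lambda$ on the range of $E_t$. The remaining $\lambda$ are covered by $\mu(L_1>\kappa^2)\leq\kappa^{-2}\ip{L_1f}f$. Summing, we get
$$\kappa^2\mu(L_1\geq L_*)\leq2304\,\mu(L_1>L_*,\ L_2>L_*)+128\,\delta_U(f)^2+\ip{L_1f}f.$$
Let $p=\mu(\max_{i\in U_1}L_i>0)$. Some position of $U_1$ attains the maximum, and at most one pair of positions strictly exceeds all the others. By the symmetry of $\mu$,
$$\mu(L_1\geq L_*)\geq\frac p\nu,\qquad\mu(L_1>L_*,\ L_2>L_*)\leq\frac{2p}{\nu(\nu-1)}.$$
Our choice of $\nu$ now gives $\kappa^2p/(2\nu)\leq128\,\delta_U(f)^2+\ip{L_1f}f$. Since $\|f-P_{H^+}^1f\|^2=\mu(L_1>0)\leq p$, this proves~\eqref{eq:goal}.
\qed

\section{Final remarks}\label{sec:remarks}

\subsection{}
Lemma~\ref{lem:relative} is a non-abelian counterpart of the relative property $(T)$ of $SL_2(\zz)\ltimes\zz^2$, and the passage to a nearly invariant measure on pairs follows Burger~\cite{Bur} and Shalom~\cite{Sha}. The constant $2^{-1/2}$ in Lemma~\ref{lem:global} is the one found in~\cite{EJ} for nilpotent groups of class two. The sorting of the terms of $\Lambda^2$ comes from~\cite{KKN}, and its combination with a Heisenberg-type inequality comes from~\cite{Oza}. The indices $J_i$ in Section~\ref{sec:restricted} replace the valuations used in~\cite{Sha,K2}.

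\subsection{}
For the ordinary product replacement algorithm with a cumulative product, Marcinkowski and Mizerka~\cite{MM} proved a bound of $O(k^2\log|G|)$ steps with computer assistance. Corollary~\ref{cor:cumulative} is the corresponding result for normal closures. A further proof of property $(T)$ for $\Aut(F_k)$ in large rank appears in~\cite{FSS}. Our argument does not give property $(T)$, because~\eqref{eq:fourier} depends on $\ncl{x_j}$ being normal.

\subsection{}
We do not know whether Theorem~\ref{thm:main} holds for $k=2$. For $G=N=(\zz/n)^2$, that case contains the expansion of $SL_2(\zz/n)$ with respect to elementary matrices, which is usually deduced from Selberg's theorem.

\subsection{}
Our constant $k_0$ is very large, and Theorem~\ref{thm:restricted} remains open for $3\leq k<k_0$. In that range one can still argue as in~\cite{Mal}, by viewing conjugation orbits as images of $\Cay(G,S)$. If the simple random walk on this Cayley graph has gap at least $\gamma_0\leq1$, then $\gamma_0\,\E_g\,d_f(c_i^g)^2\leq\E_{s\in S}\,d_f(c_i^s)^2$. So Theorem~\ref{thm:main} gives every component of $\Delta_k(G,N,S)$ a gap of at least $10^{-5}\gamma_0/k$, for all $k\geq3$.

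\end{document}
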